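# Recovering a rigid analytic space from its universal skeleton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macpherson recovered the topological space of a non-Archimedean analytic space $X$ from a semiring of valuations of its functions. I show that the associated semiringed space, the *universal skeleton* $\operatorname{sk}X$, also determines the analytic structure. For reduced rigid spaces whose components have dimension at least two, every isomorphism of universal skeleta comes from a unique isomorphism of adic spaces, provided that the spaces have no boundary or that the residue field is uncountable. Over every field with countable residue field, there are non-isomorphic smooth spaces with boundary whose skeleta are isomorphic.

## 1 Introduction

Tropical geometry studies an analytic function through its absolute value. Macpherson [Mac] collected all information of this kind on an adic space $X$ into the sheaf $|\mathcal O_X|$ of locally finitely generated $\mathcal O_X^+$-submodules of $\mathcal O_X$. This is a sheaf of idempotent semirings under sum and product of submodules, and he calls $\operatorname{sk}X=(X,|\mathcal O_X|)$ the *universal skeleton*. His main theorem recovers the topological space of a quasi-compact, quasi-separated $X$ as the spectrum of the semiring $\Gamma(X,|\mathcal O_X|)$.

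Can the analytic structure be recovered as well? Taking absolute values appears to destroy the addition of functions, and even the ground field. I show that for reduced rigid spaces of dimension at least two, nothing is lost except at the boundary. The boundary can make a difference exactly when the residue field is countable.

### Gist

Isomorphisms of rigid spaces will mean isomorphisms of adic spaces, which need not respect the ground fields. Isomorphisms of skeleta are isomorphisms of spaces with sheaves of abstract semirings.

I also treat the coarser *pointwise skeleton* $(X,\|\mathcal O_X\|)$, where $\|\mathcal O_X\|$ is the sheaf of real functions locally of the form $\max_i|f_i|$. The natural surjection $|\mathcal O_X|\to\|\mathcal O_X\|$, the *norm*, is not injective in general: it identifies $(z^2,w^2)$ with $(z^2,zw,w^2)$.

**Theorem A.** *Let $X$ and $Y$ be reduced rigid spaces over non-Archimedean fields $K$ and $L$, with all irreducible components of dimension at least two. Suppose that either*

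*(a) $X$ and $Y$ are without boundary, or*

*(b) the residue field of $K$ is uncountable.*

*Then the map*
$$\operatorname{Isom}(X,Y)\longrightarrow\operatorname{Isom}(\operatorname{sk}X,\operatorname{sk}Y)$$
*is bijective. Without (a) or (b), every isomorphism of skeleta is still analytic on an open set which contains all classical points, and whose complement is locally contained in the closure of finitely many points.*

*If $X$ and $Y$ are normal, the same statements hold for pointwise skeleta.*

Case (a) includes proper spaces and analytifications of algebraic varieties, over any non-Archimedean field. For affinoid and projective spaces, the semiring in Macpherson's theorem is already enough.

**Theorem B.** *Let $X$ and $Y$ be normal, each affinoid or projective, with all components of dimension at least two. Suppose that both are projective, or that both residue fields are uncountable. If $\Gamma(X,|\mathcal O_X|)\cong\Gamma(Y,|\mathcal O_Y|)$ as abstract semirings, then $X\cong Y$.*

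The condition on the residue field is sharp. The next result applies to $\mathbb Q_p$ and $\mathbb C_p$, for example, while case (b) applies to $\mathbb C(\!(t)\!)$.

**Theorem C.** *If the residue field of $K$ is finite or countable, then in every dimension $d\ge2$ there are smooth, separated, quasi-compact rigid spaces $X\not\cong Y$ over $K$ with $\operatorname{sk}X\cong\operatorname{sk}Y$.*

Theorem A also fails for curves and for non-reduced spaces, and its pointwise version fails without normality (§6).

### A line and a parabola

Suppose that we know the absolute values of the functions on a surface, but not their values. Let $g$ and $k$ be local coordinates, $u$ a unit, and $c$ a small constant. The zero of $g+c^nu$ on the curve $k=0$ can be read off from its absolute value. Its displacement from the origin should be proportional to the value of $u$, and this gives a candidate for that value.

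The candidate is multiplicative because the parabola $k=g(ug+e)$ meets the axis where $g=-e/u$. It is additive because the line $k=e_2g$ meets the parabola $k=g(g+e_1)$ where $g=e_2-e_1$. It varies analytically because the displaced curves are analytic.

### Reconstruction context

Payne [Pay] recovered the Berkovich space of a quasi-projective variety as a limit of tropicalisations. After [Mac], J. and N. Giansiracusa [GG] and Lorscheid [Lor] gave scheme-theoretic forms of this statement. Spectra of idempotent semirings are studied further in [JRT] and [BG]. The reconstruction statements in these papers concern underlying spaces; I know of none that recovers $\mathcal O_X$ from an abstract sheaf of semirings.

The closest result to Theorem A is due to Kollár, Lieblich, Olsson and Sawin [KLOS], following Bogomolov and Tschinkel [BT]. It says that a proper, normal, geometrically integral variety of dimension at least two over an infinite field is determined by its Zariski topology together with linear equivalence of divisors. Over uncountable algebraically closed fields of characteristic zero, the topology suffices. Their method uses global linear systems. The method here is local, and applies to non-algebraic and non-normal spaces.

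Recovering arithmetic from incidence goes back to von Staudt. The dichotomy between countable and uncountable fields is modelled on the one for separately polynomial functions [Pal].

### How to read this paper

Section 2 collects some elementary lemmas. Section 3 makes the parabola argument precise. Section 4 turns it into a theorem that lifts absolute values to analytic functions, from which Theorems A and B follow in §5. The counterexamples are in §6.

## 2 Preliminaries and conventions

### 2.1 Rigid geometry

A non-Archimedean field $K$ is complete for a non-trivial real absolute value. Fix $\pi\in K$ with $0<|\pi|<1$. Let $\Omega$ be a completed algebraic closure; the separable closure $K^s$ is dense in it. A rigid space is an adic space locally of finite type over $\operatorname{Spa}(K,K^\circ)$. It is *without boundary* if it comes from a Hausdorff Berkovich space with empty boundary. That Berkovich space is then its maximal Hausdorff quotient [Hub, §8.3].

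Rational subsets have their usual meaning. Otherwise, $|f(x)|$ is the real absolute value at the rank-one generisation of $x$. I write $\mathbb D$ for a closed unit polydisc and $D_r$ for the closed disc $|w|\le r$. For an affinoid $V$, let $V^*$ be the complement of the closure of its Shilov boundary, and $\widetilde V$ its normalisation. I use the following facts.

* **(F1)** On a normal rigid space, a bounded analytic function extends across a nowhere dense analytic subset [Bar], [Lüt].
* **(F2)** Affinoid algebras are excellent, and normalisation commutes with restriction to open subsets. For an affinoid $V$ there is a power $q$ of the characteristic exponent such that $(V_{K^{1/q}})_{\rm red}$ is geometrically reduced, hence generically smooth [Con, especially Lemma 3.3.1].
* **(F3)** A morphism of affinoids is finite if and only if its reduction is finite [BGR, 6.3.5]. The Shilov boundary is the finite set of points reducing to generic points, while interior points reduce to closed points [Ber, §§2.4–2.5]. If $V$ has pure dimension $d$ and $V\to\mathbb D^d$ is finite, the Shilov boundary is the preimage of the Gauss point.

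### 2.2 Moduli

**2.1 Definition.** A *modulus* on a rigid space is a real function locally of the form $|f|$.

On a normal space, (F1) shows that $|f|\le|f'|$ implies $f\in f'\mathcal O^+$. Hence a bounded quotient of moduli is a modulus, and a modulus determines a coherent ideal. If the modulus vanishes on no component, this ideal defines its *divisor*.

A nowhere vanishing modulus is constant near each classical point. On $C\times D_r$, with $C$ affinoid, it becomes independent of $w$ after shrinking $r$. Indeed, it is given by units on finitely many rational subsets, and for small $r$ neither these subsets nor the absolute values of these units depend on $w$.

**2.2 Lemma.** *Let $C$ be a smooth connected affinoid, and $\mu$ a modulus on $C\times D_r$ whose zeros lie in $|w|\le s<r$. If $\mu$ has exactly one zero on some geometric fibre, and this zero is simple, then its divisor is the graph of a function on $C$.*

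*Proof.* The divisor is closed in $C\times\mathbb P^1$ and contains no fibre, so it is finite and flat over $C$. Its degree is one. ∎

### 2.3 Three lemmas

The first two are analogues of theorems of Vitali and Hartogs.

**2.3 Lemma.** *Let $E$ be an open disc over $\Omega$ with finitely many classical points removed. Suppose that on each affinoid subset of $E$, analytic functions $\rho_n$ are defined and bounded by a fixed $M$ for large $n$. If they converge pointwise on a dense subset of $E(\Omega)$, their limit is the restriction of an analytic function on the whole disc.*

*Proof.* Consider a circle lying in the interior of a concentric closed annulus in $E$, and let $\varepsilon>0$. A Laurent series bounded by $M$ on the annulus, with norm at least $\varepsilon$ on the circle, has its dominant terms on the circle in degrees between $-N$ and $N$, for some $N=N(\varepsilon)$. It has at most $2N$ zeros on the circle. It therefore attains its norm there at one of any $2N+1$ points in distinct residue classes.

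Taking these points in the dense subset shows that $\rho_{n+1}-\rho_n\to0$ uniformly on the circle. By the maximum principle, $\rho_n$ converges uniformly on every affinoid subset of $E$. Now apply (F1). ∎

**2.4 Lemma.** *If $\mathbb D$ has dimension $d\ge2$ and the residue field is uncountable, then $\mathcal O(\mathbb D^*)=\mathcal O(\mathbb D)$.*

*Proof.* Expand $F\in\mathcal O(\mathbb D^*)$ on $|z_d|\le|\pi|$ as $\sum_jF_j(z_1,\dots,z_{d-1})z_d^j$. For each $j$, setting $z_1=a\in K^\circ$ preserves the Gauss norm of $F_j$ unless $a$ lies in one of finitely many residue classes. Choose an $a$ that works for all $j$. The hyperplane $z_1=a$ lies in $\mathbb D^*$, so $\|F_j\|\to0$.

Thus the series converges on $\mathbb D$. By the identity theorem it agrees with $F$ on every line parallel to the $z_d$-axis, and so at every classical point. ∎

The third lemma recovers a homomorphism from its values up to units.

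**2.5 Lemma.** *Let $(S,\mathfrak m)$ be a local ring, $S'\neq0$ an $S$-algebra whose Jacobson radical contains $\mathfrak mS'$, and $\sigma:A\to S'$ a ring homomorphism. Let $e_1',e_2'\in\mathfrak m$ be an $S'$-regular sequence, and $e_1,e_2,f\in A$. Suppose that*
$$\sigma(e_1),\quad\sigma(e_2),\quad\sigma(e_1+e_2),\quad\sigma(e_1+fe_2)$$
*are unit multiples of $e_1'$, $e_2'$, $\alpha_1e_1'+\beta_1e_2'$, $\alpha e_1'+\beta e_2'$ respectively, with $\alpha_1,\beta_1,\alpha,\beta\in S$. Then $\alpha,\alpha_1,\beta_1$ are units and*
$$\sigma(f)\equiv\frac{\alpha_1\beta}{\alpha\beta_1}\pmod{(e_1',e_2')S'}.$$

*Proof.* Write $\sigma(e_i)=u_ie_i'$ and $u_1e_1'+\sigma(f)u_2e_2'=u(\alpha e_1'+\beta e_2')$, with $u,u_1,u_2$ units. Regularity gives $u_1\equiv u\alpha$ and $\sigma(f)u_2\equiv u\beta$. So $\alpha$ is a unit and $\sigma(f)\equiv(u_1/u_2)\beta/\alpha$. The same computation with $f=1$ gives $1\equiv(u_1/u_2)\beta_1/\alpha_1$. ∎

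## 3 Valuations on a bidisc

**3.1 Definition.** A *valuation* of a ring $A$ on a rigid space $V$ is a map $f\mapsto[f]$ from $A$ to the moduli on $V$ such that
$$[0]=0,\qquad[1]=1,\qquad[fg]=[f][g],\qquad[f+g]\le\max([f],[g]),$$
together with an element $c\in A$ satisfying $0<[c]<1$ everywhere.

In this section I work with germs at the origin of $\Omega^2$, with coordinates $z,w$. Let $R$ be a ring with an element $c$ and a germ $[f]$ for each $f\in R$. Assume that on every finitely generated subring containing $c$, these germs are represented by a valuation on some bidisc. Assume also that $f$ is a unit whenever $[f](0)\ne0$, so that $R$ is local.

**3.2 Proposition.** *Suppose that there are $g,k\in R$ such that $[g]$ and $[k]$ are positive constant multiples of $|z|$ and $|w|$. For a unit $u$ and large $n$, the modulus $[g+c^nu]$ has exactly one zero $t(c^nu)$ on a small fixed disc in the $z$-axis, and this zero is simple. There is a ring homomorphism $\sigma:R\to\Omega$ with $|\sigma(f)|=[f](0)$ and*
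$$\sigma(u)=\lim_{n\to\infty}\frac{t(c^nu)}{t(c^n)}\qquad(u\in R^\times).$$
*It is unchanged if $g$ is multiplied by a unit.*

*Proof.* Rescale the coordinates so that $[g]=|z|$ and $[k]=|w|$. Each step below involves finitely many units. Work on a bidisc $|z|,|w|\le r$ so small that their valuations, and $[c]=\gamma$, are constant. Radii and implied constants will be independent of $n$.

*Graphs.* Suppose that $\sup[f]<1$. The zeros of $[k-gf]$ satisfy $|w|=|z|[f]$, and on $z=0$ this modulus is $|w|$. By Lemma 2.2 its divisor is a graph $w=za_f(z)$. Near the origin we have $[k-gf]=|w-za_f(z)|$, since the quotient is a nowhere vanishing modulus equal to $1$ on $z=0$. Evaluating on the graph associated with another element $f'$ gives
$$|a_f(z)-a_{f'}(z)|=[f-f']\bigl(z,za_{f'}(z)\bigr)\tag{1}$$
on a disc whose radius does not depend on $f'$.

We have $a_0=0$. So for a unit $u$, the function $a_{ug}(z)/z$ has constant absolute value $[u]$. Let $s(u)$ be its value at $0$, and put $s(0)=0$.

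Let $e=c^nv$ with $v$ a unit, and put $b(e)=a_e(0)$. By (1), we have $a_{ug+e}(0)=b(e)$, and $a_{ug+e}-a_{ug}$ has constant absolute value $[e]$ on a fixed disc. Therefore, for $u$ a unit or zero,
$$a_{ug+e}(z)=s(u)z+b(e)+O(z^2)+O(\gamma^nz),\qquad|b(e)|=[e].\tag{2}$$

*Products.* Let $u$ be a unit. On the $z$-axis,
$$[k-g(ug+e)]=|z|\,[u]\,[g+e/u].$$
The zeros of $[g+e/u]$ there are thus those of $a_{ug+e}$, with multiplicities. By (2), on a small fixed disc and for large $n$ there is exactly one, namely
$$t(e/u)=-b(e)/s(u)+O(\gamma^{2n}).\tag{3}$$
Comparing with the case $u=1$, we find that
$$t(c^nuv)/t(c^nv)\longrightarrow s(u)/s(1)=:\sigma(u)$$
for every unit $v$. Hence $\sigma$ is multiplicative on units, and $|\sigma(u)|=[u](0)$. Multiplying $g$ by a unit only changes $v$.

*Differences.* Let $e_i=c^nu_i$ for units $u_1,u_2$. By (1),
$$|b(e_1)-b(e_2)|=[e_1-e_2](0).$$
If $u_1-u_2$ is not a unit, (3) therefore gives $\sigma(u_1)=\sigma(u_2)$. So $\sigma$ descends to the non-zero elements of the residue field. Put $\sigma=0$ on the maximal ideal.

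Suppose that $u_1-u_2$ is a unit. By (2) and (3), the function $a_{g+e_1}-a_{e_2}$ has a zero
$$\zeta=t(e_1)-t(e_2)+O(\gamma^{2n}),\qquad\zeta\ne0.$$
At the point $P=(\zeta,\zeta a_{e_2}(\zeta))$, both $[k-g(g+e_1)]$ and $[k-ge_2]$ vanish, while $[g]$ does not. Hence $[g+e_1-e_2]$ vanishes at $P$.

By Lemma 2.2 with the coordinates exchanged, the divisor of $[g+e_1-e_2]$ is a graph $z=\tau(w)$, with $\tau(0)=t(e_1-e_2)$ and $\tau=O(\gamma^n)$. The second coordinate of $P$ is $O(\gamma^{2n})$, so
$$t(e_1-e_2)=t(e_1)-t(e_2)+O(\gamma^{2n}).$$
Dividing by $t(c^n)$ gives $\sigma(u_1-u_2)=\sigma(u_1)-\sigma(u_2)$. Applied to $1-c$ and $c-1$, this yields $\sigma(-1)=-1$. Thus $\sigma$ is additive. ∎

## 4 Lifting valuations

**4.1 Definitions.** A valuation of $A$ on a reduced affinoid $V$ is *rich* if there is a dense $K$-subalgebra $\Lambda\subseteq\mathcal O(V)$ with the following property: for each $\lambda\in\Lambda$ and each classical point $y$, some $[g]$ with $g\in A$ is a positive constant multiple of $|\lambda|$ near $y$.

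A *lift* of the valuation over an open set $W\subseteq\widetilde V$ is a ring homomorphism $\sigma:A\to\mathcal O(W)$ with $|\sigma(f)|=[f]$ for all $f$.

**4.2 Theorem.** *Suppose that all components of $V$ have dimension at least two. A rich valuation has at most one lift over any open subset of $\widetilde V$. It has a lift over $\widetilde V^*$. If the residue field is uncountable, it has a lift over $\widetilde V$.*

The proof occupies this section.

### 4.1 Uniqueness

Let $y$ be a classical point. Since $\Lambda$ surjects onto $\mathcal O_{V,y}/\mathfrak m_y^2$, it contains generators of $\mathfrak m_y$. General linear combinations $\lambda_1,\lambda_2$ of these cut out codimension two in every branch at $y$. They therefore form a regular sequence in the normalisation. Choose corresponding $g_1,g_2\in A$ by richness, and call $(g_1^N,g_2^N)$ a *test pair* at $y$. Any lift sends $g_i^N$ to a unit multiple of $\lambda_i^N$.

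Let $\sigma,\sigma'$ be two lifts. Apply Lemma 2.5 in a local ring $S=S'$ of $\widetilde V$, with $(e_1,e_2)$ a test pair, $e_i'=\sigma'(e_i)$, $\beta=\sigma'(f)$ and $\alpha=\alpha_1=\beta_1=1$. It gives $\sigma(f)\equiv\sigma'(f)$ modulo $(\lambda_1^N,\lambda_2^N)$ for every $N$. Hence $\sigma=\sigma'$.

For existence over $\widetilde V^*$, we may now assume that $V$ is irreducible of dimension $d$, and work near a given point $\xi\in V^*$.

### 4.2 Coordinates

Choose $q$ as in (F2), and put $K'=K^{1/q}$ and $V'=(V_{K'})_{\rm red}$. Then $V'\to V$ is a homeomorphism and $\mathcal O(V')^q\subseteq\mathcal O(V)$. I claim that there are $z_1,\dots,z_d\in\Lambda$ defining a finite, generically étale map
$$p:V'\to\mathbb D_{K'}\qquad\text{with }|z_d(\xi)|<1.$$

Start with a Noether normalisation of $V$. By (F3), some polynomial $Q$ of Gauss norm one in its coordinates has $|Q(\xi)|<1$. After a triangular change of variables, the reduction of $Q$ is monic in $z_d$ up to a scalar. We may then replace $z_d$ by $Q$.

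Finiteness and the inequality persist under small perturbations, so we may take $z_i\in\Lambda$. Finally, choose $\lambda_i\in\Lambda$ with independent differentials at a smooth point of $V'$. Replace $z_i$ by $z_i+\epsilon\lambda_i$ for a small general $\epsilon\in K$. This proves the claim.

Fix $0\ne\delta\in\mathcal O(\mathbb D_{K'})$ such that $p$ is étale over $\delta\ne0$. Call $y\in V'(\Omega)$ *good* if $\delta(y)\ne0$ and every $z_i(y)$ lies in $K^s$. Good points lie over classical points of $V$. They are dense among the $\Omega$-points of $\{\delta\ne0\}$, and of each coordinate slice of this set through a good point.

The elements $f$ with $[f]\equiv0$ form a prime ideal $\mathfrak q$. For good $y$, let $R_y$ be the ring of $f\in\operatorname{Frac}(A/\mathfrak q)$ for which $[f]$ is bounded near $y$ in $V'_\Omega$. By §2.2, this ring satisfies the assumptions of §3 on any coordinate plane through $y$.

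Apply richness to $P(z_i)$, where $P$ is the minimal polynomial of $z_i(y)$ over $K$. As $P$ is separable, we obtain $g_i\in A$ with $[g_i]$ a constant multiple of $|z_i-z_i(y)|$ near $y$. This element is unique up to a unit of $R_y$. Proposition 3.2, with $g=g_i$ and $k=g_j$ for any $j\ne i$, now defines homomorphisms
$$\sigma_y^i:A\to\Omega,\qquad|\sigma_y^i(f)|=[f](y).$$

### 4.3 Analyticity along hypersurfaces

Fix a good point $y_0$ and an index $i$. Put $a=z_i(y_0)$, $w=z_i-a$ and $g=g_i$, and work over $K'(a)$. The divisors of $[g]$ and $w$ on the normalisation agree near $y_0$. So there is a function $\Delta$ on $V'_{K'(a)}$, divisible by $\delta$ and non-zero at $y_0$, such that on $\Delta\ne0$ we have
$$[g]=\mu|w|$$
with $\mu$ a nowhere vanishing modulus.

Consider the smooth affinoid $C=\{w=0,\ |\Delta|\ge\varepsilon\}$. By Hensel's lemma, the finite étale cover $p$ is a product near $C$. Thus $C$ has a neighbourhood $C\times D_r$, on whose discs $\{y\}\times D_r$ the coordinates $z_j$ with $j\ne i$ are constant.

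Let $u\in A$ be such that $[u]$ vanishes nowhere on $V$. Shrink $r$ so that $\Delta\neq0$ on $C\times D_r$, and so that $\mu$, $[c]$ and $[u]$ are independent of $w$. The zeros of $[g+c^nu]$ satisfy $|w|=[c]^n[u]/\mu$.

Each component of $C$ has a good point. By Proposition 3.2 and Lemma 2.2, for large $n$ the divisor of $[g+c^nu]$ is the graph of a unit $t_n(u)\in\mathcal O(C)$. The quotient $\rho_n=t_n(u)/t_n(1)$ satisfies
$$|\rho_n|=[u]\ \text{ on }C,\qquad\rho_n(y)\to\sigma_y^i(u)\ \text{ for good }y\in C.\tag{4}$$
The next two lemmas make this convergence uniform.

**4.3 Lemma.** *Let $y\in C$ be good, $\ell=\{y\}\times\{|w|<r\}$, and $j\ne i$. There is a homomorphism $\sigma_\ell:A\to\mathcal O(\ell)$, with $|\sigma_\ell(f)|=[f]$, whose value at each good point $y'\in\ell$ is $\sigma^j_{y'}$.*

*Proof.* The disc lies in the hypersurface $z_j=z_j(y)$. For a good $y'\in\ell$, repeat the construction above with $(y',j)$ in place of $(y_0,i)$. The new $\Delta$ has finitely many zeros on $\ell$.

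By (4) and Lemma 2.3, some analytic function on $\ell$ agrees with $\sigma^j(u)$ at the good points where $\Delta\ne0$. By density this function is independent of $y'$, so it agrees with $\sigma^j(u)$ at all good points.

For general $f\in A$, apply this to $u=c$ and to $u=1+c^mf$ with $m$ large. The required identities hold at good points, and hence everywhere. ∎

**4.4 Lemma.** *The homomorphism $\sigma_y=\sigma_y^i$ is independent of $i$. For $f\in A$ and $a\in K^s$, the function $y\mapsto\sigma_y(f)$ on the good points of $\{z_i=a,\ \delta\ne0\}$ is the restriction of a bounded analytic function defined over $K'(a)$.*

*Proof.* Keep the notation of Lemma 4.3. On $\ell$, the functions $G=\sigma_\ell(g)/w$ and $\sigma_\ell(c^nu)$ have constant absolute value. Any such function $F$ satisfies $|F(w)/F(0)-1|\le|w|/r$. The number $t=t_n(u)(y)$ solves
$$tG(t)+\sigma_\ell(c^nu)(t)=0.$$
It therefore equals $-\sigma^j_y(c^nu)/G(0)$, up to a relative error of at most $|t|/r$. Dividing by the same expression for $u=1$ gives
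$$|\rho_n(y)-\sigma_y^j(u)|\le M\,(\sup[c])^n,$$
where $M$ is independent of $n$ and of the good point $y\in C$.

Hence $\rho_n$ converges in $\mathcal O(C)$. At good points its limit equals $\sigma^j_y(u)$, and also $\sigma^i_y(u)$ by (4). As $\varepsilon$ and $y_0$ vary, these limits glue on a Zariski-open subset of the hypersurface containing all its good points. The result is bounded, so it extends by (F1). Pass from $u$ to general $f$ as before. ∎

### 4.4 Analyticity away from the Shilov boundary

Fix $f\in A$ and $b\in\mathcal O(V')$. For $x\in\mathbb D(K^s)$ put
$$\Theta_b(x)=\delta(x)\sum_{p(y)=x}b(y)\sigma_y(f),$$
with value $0$ when $\delta(x)=0$. This function is bounded, say by $M$. By Lemma 4.4 and (F1), its restriction to each hyperplane $z_i=a$ is a Tate series over $K'(a)$.

Write $z'=(z_1,\dots,z_{d-1})$. As $d\ge2$, each line on which $z'$ is constant lies in such a hyperplane. So
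$$\Theta_b=\sum_k\theta_k(z')z_d^k,\qquad|\theta_k|\le M.$$
The function $\theta_k$ differs by at most $M|\pi|^m$ from
$$\pi^{-mk}\Bigl(\Theta_b(z',\pi^m)-\sum_{j<k}\theta_j(z')\pi^{mj}\Bigr).$$
By induction on $k$, it is a uniform limit of Tate series over $K'$, and so is one itself. Hence $\Theta_b$ is analytic on $|z_d|<1$.

Choose a basis $b_j\in\mathcal O(V')$ of the function field of $V'$ over that of $\mathbb D_{K'}$. Write its trace-dual basis as $b_j^\vee/\delta_1$, with $b_j^\vee\in\mathcal O(V')$ and $0\neq\delta_1\in\mathcal O(\mathbb D_{K'})$. On $|z_d|<1$, the meromorphic function
$$\sigma(f)=\frac1{\delta\delta_1}\sum_jb_j^\vee\,\Theta_{b_j}$$
takes the value $\sigma_y(f)$ at each good point with $\delta_1(y)\ne0$. It is therefore bounded, and so analytic on the normalisation of $V'$ over $|z_d|<1$. By density, $\sigma$ is a ring homomorphism and $|\sigma(f)|=[f]$.

It remains to descend from $V'$ to $V$. Let $W\subseteq\widetilde V$ be a connected affinoid on which $|z_d|<1$. Choose a classical point of $W$ at which $V$ and $V'$ are both regular. The map $S\to S'$ between their completed local rings is faithfully flat, since both are regular of dimension $d$ and the closed fibre is Artinian.

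Take a test pair and put $J_N=(\lambda_1^N,\lambda_2^N)S$. Each $\sigma(e)$ is a unit multiple of an element of $S$, because $[e]$ is a modulus on $V$. Since $J_NS'\cap S=J_N$, Lemma 2.5 applies and gives $\sigma(f)\in S+J_NS'$ for every $N$. The approximations form a Cauchy sequence in $S$, so $\sigma(f)\in S$.

But $\sigma(f)^q\in\mathcal O(W)$, and $\operatorname{Frac}S$ is separable over $\operatorname{Frac}\mathcal O(W)$ by excellence. Hence $\sigma(f)\in\mathcal O(W)$ by normality. By uniqueness, these lifts glue over $\widetilde V^*$.

### 4.5 The Shilov boundary

Suppose that the residue field is uncountable. Take a Noether normalisation $\widetilde V\to\mathbb D$. Embed $\mathcal O(\widetilde V)$ in a finite free $\mathcal O(\mathbb D)$-module with torsion cokernel. The coordinates of $\sigma(f)$ are analytic on $\mathbb D^*$, and so on $\mathbb D$ by Lemma 2.4. Thus $\sigma(f)$ is meromorphic on $\widetilde V$. It is bounded, and hence analytic by (F1). This proves Theorem 4.2. ∎

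## 5 Skeleta

### 5.1 Isomorphisms of universal skeleta

Call a germ *principal* if it has the form $f\mathcal O^+$, or $|f|$ in the pointwise case.

**5.1 Lemma.** *In a stalk of $|\mathcal O_X|$, or of $\|\mathcal O_X\|$ when $X$ is normal, the principal germs are exactly those that are not the join of two strictly smaller germs.*

*Proof.* Every germ is a finite join of principal ones. Conversely, suppose that $f\mathcal O_x^+=\sum f_i\mathcal O^+_x$. By Nakayama's lemma over the local ring $\mathcal O_x^+$, some $f_i$ generates this module.

In the pointwise case, suppose that $|f|=\max|f_i|$ with $f\neq0$. Normality gives $f_i/f\in\mathcal O_x^+$. On an affinoid neighbourhood the reductions of these quotients have no common zero, so one of them is a unit of $\mathcal O^+_x$. ∎

*Proof of Theorem A.* Consider an isomorphism of either kind of skeleton. It consists of a homeomorphism $h:X\to Y$ and an isomorphism $\varphi$ from the sheaf on $Y$ to that on $X$. For a local function $f$ on $Y$, write $\varphi(f)$ for the image of the principal section defined by $f$. It is locally principal by Lemma 5.1, so its norm $[f]$ is a modulus.

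The zero set of a section is the set where its germ is not invertible. Classical points are exactly the isolated zeros of local sections, so $h$ preserves them.

*Charts.* A *chart* at $x\in X$ consists of affinoid opens $V,V_1\subseteq X$ and $U\subseteq Y$ with
$$x\in V\subseteq h^{-1}(U)\subseteq V_1,$$
where $V$ is rational in $V_1$, say with denominator $s$. Charts exist at every point.

Put $A=\mathcal O(U)$ and choose $c\in L$ with $0<|c|<1$. Each germ of $\varphi(c)$ is invertible and strictly smaller than the identity. At rank-one points this means $0<[c]<1$. Thus $f\mapsto[f]$ is a valuation of $A$ on $V$.

This valuation is rich, with $\Lambda$ the image of $\mathcal O(V_1)[1/s]$. Indeed, for $\lambda\in\mathcal O(V_1)$, the section $\varphi^{-1}(\lambda)$ defines a locally principal coherent ideal on $U$. Given a classical $y\in V$, one of the global generators $g$ of this ideal generates its stalk at $h(y)$. Then $[g]$ and $|\lambda|$ differ near $y$ by a nowhere vanishing modulus, which is constant near $y$. The modulus $|s|$ is also constant near $y$.

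Let $\sigma$ be the lift over $\widetilde V^*$ given by Theorem 4.2.

*Descent from the normalisation.* I claim that $\sigma(f)$ lies in $\mathcal O(V^*)$ and generates $\varphi(f)$. This is clear if $X$ is normal, so we may suppose that $\varphi$ is an isomorphism of the sheaves $|\mathcal O|$.

Let $y$ be classical, $S=\mathcal O_{X,y}$, and $S'$ its normalisation. Let $e_1,e_2$ be a test pair with exponent $N$. Choose local generators $f',e_1',e_2'$ of $\varphi(f),\varphi(e_1),\varphi(e_2)$. We have
$$\varphi(e_1+fe_2)\subseteq e_1'\mathcal O^++f'e_2'\mathcal O^+,$$
and likewise with $f=f'=1$. So Lemma 2.5 applies with $\beta\in f'S$, and gives $\sigma(f)\in f'S+\mathfrak m_y^NS'$. By Krull's intersection theorem, $\sigma(f)\in f'S$.

As this holds at all classical points, $\sigma(f)$ is a section of $\mathcal O_X$, locally of the form $vf'$. We have $|v|=1$ on the components where $f'$ is not identically zero. Hence $\sigma(f)\mathcal O^+=f'\mathcal O^+$, as claimed.

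*The morphism.* The map $\sigma$ preserves power-boundedness and sends $c$ to a topologically nilpotent unit. It is therefore continuous, and defines a morphism $\psi:V^*\to U$. A point satisfies $|f|\le|g|\ne0$ exactly when the principal germ of $g$ is invertible and dominates that of $f$. So $\psi$ and $h$ pull back rational subsets in the same way, and they agree on points.

The morphisms from two charts agree near each classical point of their overlap: compare both with a smaller chart, and use the uniqueness of lifts. They therefore glue to $\psi:X_0\to Y$, where $X_0$ is the union of the sets $V^*$. Any local function on $Y$ belongs to a chart near each classical point of its domain. The descent argument then shows that $\psi$ induces $\varphi$ on all of $X_0$.

The inverse isomorphism of skeleta similarly gives $\psi':Y_0\to X$. Put $X_1=X_0\cap h^{-1}(Y_0)$. The uniqueness of lifts shows that $\psi:X_1\to h(X_1)$ and $\psi'$ are mutually inverse. It also shows that an analytic isomorphism is determined by its effect on skeleta. The set $X_1$ contains all classical points, and its complement is locally contained in the closure of finitely many points.

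*Case (a).* Here $h$ induces a homeomorphism of Berkovich spaces, and every point of these has a basis of affinoid neighbourhoods. So we may choose the three affinoids of a chart at $x$ to be Berkovich neighbourhoods. Then $x$ is interior to $V$, and $x\in V^*$ by (F3). Thus $X_0=X$, and likewise $Y_0=Y$.

*Case (b).* The map $\psi$ identifies the valued residue fields at classical points, so $L$ also has uncountable residue field. Theorem 4.2 then allows us to replace $V^*$ by $V$ throughout, in both directions. ∎

### 5.2 Global sections

In [Mac], $|\mathcal O_X|$ is also identified with the structure sheaf of the spectrum of its global sections, which would reduce Theorem B to Theorem A. I do not use this identification. A curve in a small bidisc need not extend to a larger one, so local sections do not all arise by localising global ones.

*Proof of Theorem B.* Let $\alpha_X$ be the semiring of norms of global sections of $|\mathcal O_X|$, viewed as continuous functions on the compact Berkovich space. Nowhere vanishing sections are invertible and are determined by their norms. So two sections $N,N'$ have the same norm if and only if $N+E=N'+E$ for all invertible $E$. The given isomorphism therefore induces an isomorphism $\varphi:\alpha_Y\to\alpha_X$.

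In the projective case, $\alpha_X$ contains $\|s\|=|s|/\max_i|x_i|^{\deg s}$ for every homogeneous form $s$. In the affinoid case, put $\|s\|=|s|$ for $s\in\mathcal O(X)$. These functions separate points.

*Points.* Let $\theta:\alpha_X\to(\mathbb R_{\ge0},\max,\cdot)$ be a homomorphism that is non-trivial on units. Every unit lies between two powers of $|\pi|$. So after raising $\theta$ to a power, we may assume that $\theta(|\pi|)=|\pi|$.

If $\theta$ is not evaluation at $x$, some unit $N_x$ satisfies $N_x(x)>1>\theta(N_x)$. To find it, take $N$ with $N(x)\neq\theta(N)$, and use $\max(N,|\pi|^m)^a|\pi|^b$ for suitable integers $m,a,b$. If this happened for every $x$, a finite maximum of the $N_x$ would exceed $1$ everywhere and have $\theta<1$, which is impossible. So $\theta$ is an evaluation.

It follows that there are a bijection $h$ of Berkovich spaces and a positive function $\rho$ with
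$$\varphi(N)=(N\circ h)^\rho.$$
Taking $N$ constant shows that $\rho$ is continuous, and so $h$ is a homeomorphism. It preserves classical points, since these are the one-point zero sets of elements of $\alpha$.

*Germs.* Call a function *algebraic* if it is regular on a Zariski-open subset of the projective scheme, or of $\operatorname{Spec}\mathcal O(X)$. At a classical point $y$, the germs of elements of $\alpha_X$ are exactly the germs $\max|f_i|$ with $f_i$ algebraic.

Indeed, if $t(y)\ne0$, then $|s/t|=\|s\|/\max(\|t\|,|\pi|^m)$ near $y$ for large $m$. Conversely, a global section $N$ generates a coherent ideal $I$, which is algebraic (by GAGA [Köp] in the projective case). Generators of $N_y$ can be made algebraic by changing them modulo $\mathfrak m_yI_y=\mathfrak m_yN_y$, and they still generate by Nakayama's lemma.

By the proof of Lemma 5.1, $\varphi$ therefore matches the germs $|f|$, with $f$ algebraic, at corresponding classical points. In particular, each $\varphi\|s\|$ is a modulus. Locally it is $\max|f_i|$, and the ideal $(f_i)$ is principal at every classical point, hence locally principal.

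*Lifting.* Given $x$, let $A$ be the ring of a standard affine open containing $h(x)$, or $\mathcal O(Y)$ in the affinoid case. Choose an affinoid neighbourhood $U$ of $h(x)$ with $A$ dense in $\mathcal O(U)$. Choose an affinoid neighbourhood $V\subseteq h^{-1}(U)$ of $x$ on which algebraic functions are dense. By the last paragraph, $[f]=(|f|\circ h)^\rho$ is a rich valuation of $A$ on $V$.

Its lift is continuous for the supremum norm on $U$. It therefore defines a morphism $V^*\to U$ inducing $h$, or $V\to U$ if the residue field is uncountable. If $X$ is projective, then $x\in V^*$. By uniqueness of lifts, these morphisms glue to a morphism $X\to Y$, and the same construction for $\varphi^{-1}$ gives its inverse. ∎

## 6 Examples

### 6.1 Exotic automorphisms

Let $\eta$ be the Gauss point of $\mathbb D$, so that $\mathbb D^*=\mathbb D\setminus\overline{\{\eta\}}$.

**6.1 Lemma.** *Let $\Phi$ be a $K$-automorphism of $\mathbb D^*$ that moves each coordinate by at most $|\pi|$. Then $\operatorname{sk}\Phi$ extends to an automorphism of $\operatorname{sk}\mathbb D$.*

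*Proof.* Let $h$ be $\Phi$ on $\mathbb D^*$ and the identity on $\overline{\{\eta\}}$. For $0\ne f\in\mathcal O(\mathbb D)$ with Gauss norm $\|f\|$, we have $|\Phi^*f-f|\le|\pi|\|f\|$, and likewise for $\Phi^{-1}$. So the open neighbourhood
$$W_f=\{|f|>|\pi|\|f\|\}$$
of $\overline{\{\eta\}}$ is $h$-stable, and $\Phi^*f/f$ is a unit of $\mathcal O^+$ on $W_f\cap\mathbb D^*$. Any rational subset thus becomes $h$-stable after intersection with finitely many $W_f$. Hence $h$ is a homeomorphism.

At a point of $\overline{\{\eta\}}$, the local ring is a field in which $\operatorname{Frac}\mathcal O(\mathbb D)$ is dense. Every section $N$ of $|\mathcal O|$ is therefore of the form $(f/g)\mathcal O^+$ near such a point, with $f,g\in\mathcal O(\mathbb D)$. On a smaller $h$-stable neighbourhood, $N$ agrees with $\Phi^*N$ wherever the latter is defined. So we may glue $N$ near $\overline{\{\eta\}}$ to $\Phi^*N$ on $\mathbb D^*$. This defines the extension, and $\Phi^{-1}$ gives its inverse. ∎

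**6.2 Example (Curves).** In dimension one, $\mathbb D^*$ is the disjoint union of the open residue discs. Let $\Phi$ be translation by $\pi$ on $|z|<1$, and the identity elsewhere. The resulting automorphism of $\operatorname{sk}\mathbb D$ extends by the identity to $\operatorname{sk}\mathbb P^1$. It is not analytic: automorphisms of $\mathbb P^1$ are semilinear Möbius transformations, and none of these moves $0$ while fixing every point with $|z|\ge1$.

### 6.2 Countable residue fields

*Proof of Theorem C.* Use coordinates $(z,w)$ on $\mathbb D$, with $z=(z_1,\dots,z_{d-1})$. Let $Q_1,Q_2,\dots\in K^\circ[z,w]$ lift all the non-zero polynomials over the residue field, and put $R_n=(Q_1\cdots Q_n)^n$. The affinoids $E_n=\{|R_n|\le|\pi|\}$ increase and exhaust $\mathbb D^*$. Set
$$P_n=w^{k_n}R_n^n,\qquad\Phi_n(z,w)=\bigl(z,\ w+\pi(P_1+\dots+P_n)\bigr),$$
choosing $k_n\ge2k_{n-1}$ so large that $\deg R_n^n+\deg\Phi_{n-1}=o(k_n)$.

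Each $\Phi_n$ is an automorphism of $\mathbb D$ that preserves every $E_m$ and is isometric on $\Omega$-points. On $E_m$ we have $|P_n|\le|\pi|^n$ for $n\ge m$. So both $\Phi_n$ and $\Phi_n^{-1}$ converge uniformly there. The limit $\Phi$ of the $\Phi_n$ satisfies the hypothesis of Lemma 6.1.

Put
$$\mathbb D'=\{|z_i|\le|\pi|,\ |w|\le|\pi|^{-1}\},\qquad W=\mathbb D\cap\mathbb D',\qquad X=\mathbb D\cup\mathbb D'\subseteq\mathbb A^d.$$
Then $\Phi$ restricts to an analytic automorphism of $W$. Glue $\mathbb D'$ to $\mathbb D$ by identifying $x\in W\subseteq\mathbb D'$ with $\Phi(x)\in\mathbb D$, and call the result $Y$. It is smooth and quasi-compact. It is separated, because the coordinates $z_i/\pi$ and $\Phi^*w$ on $W$ come from power-bounded functions on $\mathbb D'$ and $\mathbb D$ respectively. The automorphism of $\operatorname{sk}\mathbb D$ from Lemma 6.1 and the identity of $\operatorname{sk}\mathbb D'$ glue to an isomorphism $\operatorname{sk}X\cong\operatorname{sk}Y$.

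I claim that the restriction $f$ to $\mathbb D$ of any global function on $Y$ has $\partial_wf=0$. Suppose instead that $\kappa=|\pi|\,\|\partial_wf\|>0$, and choose a polynomial $f_0$ with $\|f-f_0\|<\kappa$. As power series at the origin,
$$f_0\circ\Phi\equiv f_0\circ\Phi_{n-1}+\pi P_n\cdot(\partial_wf_0)\circ\Phi_{n-1}\pmod{w^{2k_n}}.$$
The first term on the right has degree $o(k_n)$. The second is $w^{k_n}$ times a polynomial of degree $o(k_n)$ and Gauss norm $\kappa$. All coefficients of $(f-f_0)\circ\Phi$ have absolute value less than $\kappa$.

So for each large $n$, the series $f\circ\Phi$ has a coefficient of absolute value $\kappa$ at some monomial $z^\nu w^j$ with $j\ge k_n$ and $|\nu|=o(k_n)$. On $\mathbb D'$ this term has norm $\kappa|\pi|^{|\nu|-j}$, which tends to infinity. But $f\circ\Phi$ extends to $\mathbb D'$ by the definition of $Y$. This contradiction proves the claim.

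Thus the maximal ideal at the origin of $Y$ is not generated by global functions. At every classical point of $X$ it is. Hence $X\not\cong Y$. ∎

### 6.3 Singularities and nilpotents

**6.3 Example (Normality).** Let $\mathfrak m=(z,w)\subset K[z,w]$. Let $X$ and $Y$ be the analytic surfaces associated with the rings
$$K[z]+\mathfrak m^3\qquad\text{and}\qquad K[z+zw]+\mathfrak m^3.$$
Both are homeomorphic to their normalisation $\mathbb A^2$. For a non-zero polynomial $P$, the germ $P(z+zw)/P(z)$ is a unit equal to $1$ at the origin. It follows that $X$ and $Y$ have the same moduli, so the identity is an isomorphism of their pointwise skeleta.

An analytic isomorphism inducing it would lift to the identity of $\mathbb A^2$, by Theorem A. This is impossible, since $z$ is not a function on $Y$. So the pointwise statement needs normality.

**6.4 Example (Nilpotents).** Let $X$ be the analytic space associated with $K[z,w,\epsilon]/(z\epsilon,w\epsilon,\epsilon^3)$. The automorphism $\epsilon\mapsto\epsilon+\epsilon^2$ is the identity away from the origin. At the origin it sends $f=f_0(z,w)+a\epsilon+b\epsilon^2$ to $(1+\epsilon)f$ if $f_0(0)=0$, and to $(1+a\epsilon^2/f_0(0))f$ otherwise. It therefore acts trivially on $\operatorname{sk}X$. So reducedness cannot be dropped from Theorem A.
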